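\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\cD}{\mathcal D_1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\uv}{\underline{\mathbf v}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Universal dynamics for self-consistent transfer operators\\ at arbitrarily weak coupling}
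\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Self-consistent transfer operators govern infinite populations of maps coupled through their mean field. Simulations have long shown collective chaos in such populations, while the rigorous theory deals almost entirely with fixed points. We prove that, for every smooth expanding circle map, these operators display arbitrary finite-dimensional dynamics up to an arbitrarily small $C^r$ error. Any inward-pointing flow on a ball occurs on an invariant manifold that attracts every initial density. Any one-parameter family of orientation-preserving embeddings of a ball into its interior occurs for an iterate of the operator, with the coupling strength as the parameter. The couplings are smooth and pairwise, and they can be taken arbitrarily small in $C^s$ for any $s<2$. The exponent $2$ is sharp. As applications we obtain hyperbolic strange attractors of densities, and an open set of couplings with non-hyperbolic dynamics in which a generic coupling has infinitely many attracting periodic states.
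\end{abstract}

\section{Introduction}

A self-consistent transfer operator advances the distribution of an infinite population of maps, each of which is driven by that same distribution. It is nonlinear, and it plays for mean-field coupled maps the part that the Vlasov equation plays for interacting particles; see \cite{Tanzi} for a survey. The basic question is which long-term behaviour such an operator can have when the individual maps are chaotic.

The rigorous answers obtained so far mostly concern fixed points. Weakly coupled expanding maps have one invariant density, which attracts the others \cite{Keller,BKST,ST,Galatolo}, and there are analogous results for Anosov and intermittent maps \cite{BLS,BK}. In this regime Bahsoun, Froyland and Phalempin \cite{BFP} compute the fixed point with proven rates, by sequential iteration and by Newton's method, in order to explore how the coupling shapes the invariant states. Ahmad and Tanzi \cite{AT} show that the macroscopic Lyapunov exponents are then negative. At stronger coupling there are examples with several attracting fixed points \cite{BKZ,BL} and a criterion for local stability \cite{CGT}.

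Simulations show much more. Persistent and chaotic motion of the mean field has been reported since the 1990s \cite{Kaneko,EP,SK}, and the survey \cite{Tanzi} names the rigorous study of multi-dimensional attractors of self-consistent transfer operators as an open direction. For uniformly expanding local maps, Wormell and Gottwald \cite{WG} observed H\'enon-like collective dynamics, and Wormell \cite{Wormell} located a homoclinic tangency numerically. She argued that non-hyperbolicity, and with it infinitely many sinks, should be expected in an open set of such systems. This goes against the chaotic hypothesis of Gallavotti and Cohen \cite{GC} as applied to the macroscopic dynamics. We know of no earlier proof of these phenomena for mean-field coupled expanding maps.

In this paper we show that, whatever the expanding map, all robust finite-dimensional behaviour occurs. Theorem \ref{thm:flows} realises an arbitrary flow on an invariant manifold that attracts all densities. Theorem \ref{thm:maps} realises an arbitrary family of invertible maps, and hence its bifurcations, by varying only the coupling strength. Both hold for open sets of smooth kernels that are as small as one likes in $C^s$, $s<2$, whereas a kernel that is small in $C^s$, $s>2$, gives a globally attracting fixed point (Proposition \ref{prop:sharp}). Corollary \ref{cor:main} provides the attractors asked for in \cite{Tanzi} and proves that the scenario proposed in \cite{Wormell} does occur among pairwise coupled expanding maps.

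There are two obstacles. First, a weak coupling that is linear in the density must produce a strong and prescribed nonlinear feedback. We let the coupling write a faint ripple of very small wavelength on the density, at a position that depends on the mean field. The map $T$ magnifies the displacement of the ripple, and $N$ steps later the kernel reads off an arbitrary function of it. Second, the operator loses a derivative when it is differentiated \cite{CGT}, so invariant manifold theory does not apply to it directly. We work instead with the history of the mean field. In Section \ref{sec:delay} we prove that it obeys a prescribed delay equation, with an error that is exponentially small in $N$ together with its derivatives. Section \ref{sec:real} deduces the two theorems, and Section \ref{sec:examples} treats the examples.

Three general ideas come from earlier work. The description by a delay equation for the mean field is used in \cite{WG}. That fine structure in the density can destabilise a weakly coupled population goes back to the study of tent maps in \cite{EP}. Realising arbitrary vector fields on invariant manifolds is an established way to obtain chaos in parabolic equations \cite{Polacik,Vakulenko}.

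\section{Summary of the main results}

We fix the setting in \S\ref{sec:setting} and state the results in \S\ref{sec:results}.

\subsection{The self-consistent transfer operator}\label{sec:setting}

Let $\bS=\R/\mathbb Z$. Throughout, $T:\bS\to\bS$ is an arbitrary $C^\infty$ map with
\[
1<\lambda\le |T'|\le\Lambda .
\]
For a local diffeomorphism $S$ of $\bS$ write $\cL_Sf(x)=\sum_{S(y)=x}f(y)/|S'(y)|$. Put $\cL=\cL_T$, and let $\rho$ be the invariant density of $T$, which is smooth and positive. Let $\cD\subset L^1(\bS)$ be the set of all probability densities, with the $L^1$ metric.

A \emph{kernel} is an element $g$ of the Fr\'echet space $\mathcal K=C^\infty(\bS\times\bS,\R)$. For $\|g\|_{C^1}<1$ we define, as in \cite{BFP},
\begin{equation}\label{eq:sto}
I_{g,f}(x)=x+\int g(x,y)f(y)\,dy,\qquad \tL_g(f)=\cL_{I_{g,f}\circ T}\,f,\qquad f\in\cD .
\end{equation}
The system with kernel $g$ and coupling strength $\eps$ is $\tL_{\eps g}$. For non-integer $s$, $C^s$ denotes the usual H\"older space. Let $B$ be the closed unit ball of $\R^d$, and let $r\ge1$ be an integer.

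\begin{definition}\label{def:copy}
Let $\mathcal A:\cD\to\cD$ and $G:B\to\inte B$. An \emph{attracting copy of $G$ in $\mathcal A$} is a $C^r$ embedding $h:B\to L^1$ with values in $\cD$ such that
\[
\mathcal A\circ h=h\circ G
\]
and such that the following holds for some $C,\delta_0>0$. If $f\in\cD$, $z_0\in B$ and $\|f-h(z_0)\|_1\le\delta_0$, then there are $z_1,z_2,\ldots\in B$ for which
\[
\Delta_k:=\|\mathcal A^k(f)-h(z_k)\|_1+|z_{k+1}-G(z_k)|
\]
satisfies $\sup_k\Delta_k\le C\|f-h(z_0)\|_1$ and $\Delta_k\to0$. The copy is \emph{globally attracting} if, in addition, every $f\in\cD$ admits a sequence $(z_k)$ in $B$ with $\Delta_k\to0$.
\end{definition}

Pseudo-orbits with small errors cannot leave a trapping neighbourhood, and they converge to its maximal invariant set if the errors tend to zero. Hence $h$ sends each asymptotically stable compact invariant set of $G$ to an asymptotically stable set of $\mathcal A$ in $\cD$.

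\subsection{Realisation results}\label{sec:results}

\subsubsection{Flows on a globally attracting manifold}

\begin{theorem}\label{thm:flows}
Let $0\le s<2$, $\delta>0$ and $d,r\ge1$. Let $V$ be a smooth vector field on $B$ with $V(z)\cdot z<0$ on $\partial B$. There are $\tau\in(0,\delta)$ and a nonempty open set $\cU\subset\mathcal K$ such that every $g\in\cU$ satisfies $\|g\|_{C^s}<\delta$, and $\tL_g$ contains a globally attracting copy of a map
\[
z\mapsto z+\tau V_g(z),\qquad \|V_g-V\|_{C^r(B)}<\delta .
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:flows}.
\end{proof}

\subsubsection{Maps and their bifurcations}

The next result removes the restriction to maps near the identity and prescribes the dependence on the coupling strength.

\begin{theorem}\label{thm:maps}
Let $0\le s<2$, $\delta>0$ and $d,r\ge1$. Let $F_\eps:B\to\inte B$, $\eps\in[\frac12,1]$, be a smooth family of orientation-preserving embeddings. There are $N\in\mathbb N$ and a nonempty open set $\cU\subset\mathcal K$ such that every $g\in\cU$ satisfies $\|g\|_{C^s}<\delta$ and the following.
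\begin{enumerate}
\item For every $\eps\in[\frac12,1]$, the iterate $\tL_{\eps g}^N$ contains an attracting copy of an embedding $G_{\eps,g}:B\to\inte B$.
\item The map $(\eps,z)\mapsto G_{\eps,g}(z)$ is $\delta$-close to $(\eps,z)\mapsto F_\eps(z)$ in $C^r([\frac12,1]\times B)$, and it depends continuously on $g$ in that space.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:maps}.
\end{proof}

\subsubsection{Sharpness and consequences}

Both theorems fail for every $s>2$. This is a variant of the known weak coupling theorems \cite{Keller,ST,Galatolo}, included to locate the threshold.

\begin{proposition}\label{prop:sharp}
For each $s>2$ there is $\delta>0$ such that, if $\|g\|_{C^s}<\delta$, then $\tL_g$ has a fixed point that attracts every $f\in\cD$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $0\le s<2$, $\delta>0$ and $k\ge0$. Each of the following holds on some nonempty open subset of $\{g\in\mathcal K:\|g\|_{C^s}<\delta\}$.
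\begin{enumerate}
\item An iterate of $\tL_g$ has an asymptotically stable compact set on which it is conjugate to Plykin's hyperbolic strange attractor.
\item An iterate of $\tL_g$ contains an attracting copy of a planar embedding whose chain recurrent set is not hyperbolic. For a residual subset of these kernels, $\tL_g$ has infinitely many asymptotically stable periodic orbits.
\item $\tL_g$ has exactly $2k+1$ fixed points in $\cD$, and $k+1$ of them are asymptotically stable.
\item $\tL_g$ has exactly one fixed point in $\cD$, and it is unstable.
\end{enumerate}
\end{corollary}
\begin{proof}
See Section \ref{sec:examples}.
\end{proof}

\begin{remark}\label{rem:main}
\,
\begin{itemize}
\item The system of $n$ particles is $x_i\mapsto T(x_i)+\frac1n\sum_jg(T(x_i),x_j)$. Its derivative expands the maximum norm by at least $\lambda(1-\|\partial_xg\|_\infty)-\|\partial_yg\|_\infty$. For $s\ge1$ and small $\delta$, all the finite systems are therefore uniformly expanding, with one constant for all $n$. The non-hyperbolicity in part 2 belongs to the limit $n=\infty$ alone.
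\item The sets $\cU$ are open, so they contain trigonometric polynomials. They also contain kernels with $g(x,x)\equiv0$; see \S\ref{sec:kernel}.
\item The kernels are constructed for the purpose. We make no claim about a kernel given in advance, about the particular family studied in \cite{Wormell}, or about $s=2$.
\end{itemize}
\end{remark}

\section{Reduction to a prescribed delay equation}\label{sec:delay}

In this section $N$ is a large integer. Constants $c,C>0$ do not depend on $N$, while $C_N$ may. A quantity is \emph{negligible} if it is at most $e^{-cN}$ for some $c>0$ and all large $N$, uniformly in the other variables. Multiplication by a power of $N$ preserves this property. We may assume $\frac32<s<2$.

Fix an even smooth probability density $\beta$ on $\R$ with support in $[-1,1]$. For $i=1,\dots,n$ fix
\begin{itemize}
\item a \emph{direction} $\xi_i\in\R^d$;
\item a \emph{lag} $j_i$, equal to $N-1$ or to $N$;
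\item a \emph{profile} $\phi_i\in C_c^\infty(\R,\R^d)$, which we allow to be multiplied by a factor in $[0,1]$ depending on $N$.
\end{itemize}
Put $\Phi_i=\phi_i'*\beta$. For an integer $K\ge3$, let $\cY$ be the Hilbert space $\R^d\oplus W^{K,2}(\bS)$, with elements $\bv=(v,u)$ and norm $|\bv|$. For $\kappa\in(0,1)$, let $\cZ$ be the Banach space of sequences $\uv=(\bv_1,\bv_2,\ldots)$ in $\cY$ with finite norm
\[
\|\uv\|=\max\Big\{\max_{j\le N}|\bv_j|,\ \sup_{j>N}\kappa^j|\bv_j|\Big\}.
\]
The entry $\bv_j=(v_j,u_j)$ represents the mean field $j$ steps ago. The component $u_j$ serves only to accommodate an open set of kernels.

\begin{proposition}\label{prop:delay}
Given these data and $r\ge1$, there are $K$ and $\kappa$ such that for all large $N$ there exist
\begin{itemize}
\item a nonempty open set $\cU_N$ of kernels with negligible $C^s$ norm,
\item a map $H:[-2,2]\times\cZ\to\cD\subset L^1$ with finite $C^r$ norm,
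\item bounded linear maps $\Gamma_g:L^1\to\cY$, depending continuously on $g\in\cU_N$,
\end{itemize}
with the following properties. For $g\in\cU_N$ and $|\eps|\le2$ put
\[
\Psi(\eps,\uv)=\eps\,\Gamma_gH(\eps,\uv),\qquad \cS_\eps\uv=(\Psi(\eps,\uv),\bv_1,\bv_2,\ldots).
\]
\begin{enumerate}
\item[(a)] $|\Psi|\le C$, and there is $E:[-2,2]\times\cZ\to\cY$ with negligible $C^r$ norm such that
\begin{equation}\label{eq:delay}
\Psi(\eps,\uv)=\Big(\eps^2\sum_{i=1}^n\Phi_i(\xi_i\cdot v_{j_i}),\,0\Big)+E(\eps,\uv)\qquad\text{if } |\bv_{N-1}|,|\bv_N|\le N^2 .
\end{equation}
\item[(b)] $\tL_{\eps g}\big(H(\eps,\uv)\big)=H(\eps,\cS_\eps\uv)$ for all $\uv\in\cZ$.
\item[(c)] For $f\in\cD$ and $\uv^0\in\cZ$ put
\[
f_t=\tL_{\eps g}^t(f),\qquad \uv^{t+1}=(\eps\Gamma_gf_t,\bv_1^t,\bv_2^t,\ldots),\qquad e_t=\|f_t-H(\eps,\uv^t)\|_1 .
\]
Then $e_t\to0$ and $\|\uv^{t+1}-\cS_\eps\uv^t\|\le C_Ne_t$. If $e_0\le1/C_N$, then $e_t\le e_0$ for all $t$.
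\end{enumerate}
\end{proposition}

The proof takes up the rest of the section.

\subsection{A large family of orbits with almost equal expansion}

Let $p_0$ be a fixed point of $T$. For a sufficiently large $k_*$, choose $2n$ distinct \emph{marked points}
\[
x_1,\dots,x_n,\ q_1,\dots,q_n\in T^{-k_*-1}(p_0)\setminus\mathcal O,\qquad \mathcal O:=T^{-k_*}(p_0).
\]
All their forward images lie in the finite set $\mathcal O$. Choose $r_0>0$ so that the marked points are at distance more than $4r_0$ from each other and from $\mathcal O$. The $i$th ripple will be written near $x_i$ and read near $q_i$, after $N_i:=j_i-1$ applications of $T$.

Fix $\alpha\in(s-1,1)$, put $C_0=2+\log\Lambda/\log\lambda$, and set
\begin{equation}\label{eq:eta}
\omega=e^{-\eta N},\qquad\text{where }\ 0<(C_0+4)\eta<(1-\alpha)\log\lambda .
\end{equation}
Let $k_0=\lfloor\log(r_0/\sqrt\omega)/\log\Lambda\rfloor$. Then $\lambda^{-k_0}$ is negligible, and
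\begin{equation}\label{eq:escape}
\operatorname{dist}(x,\{\text{marked points}\})\le\sqrt\omega\quad\Longrightarrow\quad\operatorname{dist}(T^kx,\mathcal O)\le r_0\quad(1\le k\le k_0).
\end{equation}
We write $\asymp$ for equality up to factors bounded independently of $N$.

\begin{lemma}\label{lem:orbits}
For large $N$ there are numbers $Q>0$ and $Q_i$ with $|Q_i|\asymp Q$, and sets $\Omega_i\subset[x_i-\omega,x_i+\omega]$ of a common cardinality $\nu\ge\omega^{C_0}Q$, such that every $z\in\Omega_i$ satisfies
\begin{enumerate}
\item[1)] $T^{N_i}z=q_i$ and $|(T^{N_i})'(z)/Q_i-1|\le\omega$;
\item[2)] $\operatorname{dist}(T^jz,\{q_1,\dots,q_n\})>\sqrt\omega$ for $0\le j<N_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{$k$-cylinder} is a component of $\bS\setminus T^{-k}(p_0)$. It has length between $\Lambda^{-k}$ and $\lambda^{-k}$, and $T^k$ maps it onto $\bS\setminus\{p_0\}$ with bounded distortion. Put $k=\lceil\eta N/\log\lambda\rceil$, $N'=N-2-k$ and $k_i=N_i-N'\in\{k,k+1\}$. Let $U_i$ be a $k_i$-cylinder with endpoint $x_i$. Then $|U_i|\le\omega$, and
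\[
|U_i|\asymp|T'(p_0)|^{-k}\asymp|U_1|\ge c\,\omega^{C_0-2}.
\]
For each $N'$-cylinder $U$, let $z_i(U)$ be the point of the $N_i$-cylinder $U_i\cap T^{-k_i}U$ that $T^{N_i}$ sends to $q_i$. Bounded distortion gives
\begin{equation}\label{eq:size}
|(T^{N_i})'(z_i(U))|^{-1}\asymp|U_i\cap T^{-k_i}U|\asymp|U_1|\,|U|.
\end{equation}

Call $U$ \emph{bad} if $T^jz_i(U)$ is within $\sqrt\omega$ of $q_{i'}$ for some $i,i'$ and some $0\le j<N_i$. This restricts $j$ in two ways.

First, $j\ge k_i-j_0$, where $j_0$ is a constant with $\lambda^{-j_0}\le r_0$. Otherwise $T^jz_i(U)$ would be within $r_0$ of $T^jx_i\in\mathcal O\cup\{x_i\}$. For $j\ge k_i-j_0$, the image under $T^j$ of normalised Lebesgue measure on $U_i$ has density at most $C$.

Second, $N_i-j>k_0$ by \eqref{eq:escape}, because $T^{N_i}z_i(U)$ is a marked point. So the whole cylinder $T^j(U_i\cap T^{-k_i}U)$ lies within $\sqrt\omega+\lambda^{-k_0}$ of $q_{i'}$.

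Summing over $i,i',j$ and using \eqref{eq:size}, the bad cylinders have total length at most $CN(\sqrt\omega+\lambda^{-k_0})$, which is negligible.

The lengths of the other $N'$-cylinders fall into at most $CN$ dyadic ranges. Hence for some $l>0$ at least $c/(Nl)$ of them have length in $[l,2l]$. Put $Q=1/(|U_1|l)$. For each $i$, the corresponding derivatives $(T^{N_i})'(z_i(U))$ have modulus $\asymp Q$. They can be sorted into at most $C/\omega$ classes, each consisting of numbers within relative error $\omega$ of one value. The largest class has at least $c\,\omega|U_1|Q/N\ge\omega^{C_0}Q$ elements. Let $Q_i$ be its value and $\Omega_i$ its set of points, and discard points so that the cardinalities agree.
\end{proof}

By the standard distortion estimate, for $z\in\Omega_i$ the map $T^{N_i}$ is injective on $\{|x-z|\le c/Q\}$, and there
\begin{equation}\label{eq:dist}
|T^jx-T^jz|\le CQ|x-z|\quad(j\le N_i),\qquad \frac{(T^{N_i})'(x)}{(T^{N_i})'(z)}=1+O(Q|x-z|).
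\end{equation}
In particular, the points of $\Omega_i$ are $c/Q$-separated.

\subsection{Construction of the kernel}\label{sec:kernel}

The wavelength and the mass of the ripples are
\[
\ell=\omega/Q,\qquad \mu=\ell^{1+\alpha}\nu .
\]
We have $c\lambda^N\le Q\le C\Lambda^N$ and $\omega^{C_0+1}\le\ell\nu\le C\omega$. With \eqref{eq:eta} this gives, for large $N$,
\begin{equation}\label{eq:scales}
\Lambda^{-2N}\le\ell\le\lambda^{-N},\qquad \ell\le\mu\le1,\qquad \frac\ell\mu=\frac{\ell^{1-\alpha}}{\ell\nu}\le\omega^3 .
\end{equation}
The last inequality is where $s<2$ is used. Define
\[
b_i(x)=\ell^{1+\alpha}\sum_{z\in\Omega_i}\beta\Big(\frac{x-z}\ell\Big),\qquad a=\frac1\rho\sum_{i=1}^nb_i .
\]
The bumps have disjoint supports, so for each $k\ge0$
\begin{equation}\label{eq:ab}
\|b_i^{(k)}\|_1\le C\mu\ell^{1-k},\qquad \|a^{(k)}\|_\infty\le C\ell^{1+\alpha-k},\qquad \|a\|_{C^s}\le C\ell^{1+\alpha-s}.
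\end{equation}
Fix a smooth $X:\bS\to\R^d$ that equals $\xi_i$ within $r_0/2$ of $x_i$ and vanishes at distance more than $r_0$ from $\{x_1,\dots,x_n\}$. Fix a smooth $\psi_0$ supported within $r_0$ of $q_1$, with $\int\psi_0\rho=1$. Put
\[
m_0(y)=\frac1\mu\sum_{i=1}^n\phi_i\Big(\frac{y-q_i}{\ell Q_i}\Big),\qquad m=m_0-\psi_0\int m_0\rho .
\]
Since $\ell|Q_i|\asymp\omega$, the $i$th term of $m_0$ is supported within $C\omega$ of $q_i$, and
\begin{equation}\label{eq:m}
\int m\rho=0,\qquad \|m\|_{C^k}\le\frac{C}{\mu\,\omega^k},\qquad \|m_0\|_1+\|m-m_0\|_\infty\le\frac{C\omega}\mu .
\end{equation}
The basic kernel and its neighbourhood are
\begin{gather*}
g_N(x,y)=a(x)+\ell\,X(x)\cdot m(y),\\
\cU_N=\Big\{g\in\mathcal K:\ \sup_y\|(g-g_N)(\cdot,y)\|_{W^{K,2}}<\ell^{3/2},\ \ \|g-g_N\|_{C^s}<2\|a\|_{C^s}\Big\}.
\end{gather*}
By \eqref{eq:scales} and \eqref{eq:m}, the second term of $g_N$ has $C^2$ norm at most $C\omega$. Together with \eqref{eq:ab}, this shows that the kernels in $\cU_N$ have negligible $C^s$ norm. As $\alpha>\frac12$, the kernel $g_N(x,y)-a(y)$ lies in $\cU_N$. It vanishes on the diagonal because $X$ and $m$ have disjoint supports, as claimed in Remark \ref{rem:main}.

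For $g\in\cU_N$ and $\bv=(v,u)\in\cY$ put
\begin{gather*}
\Gamma_gf=\Big(\int mf,\ \ \ell^{-5/4}\!\int(g-g_N)(\cdot,y)f(y)\,dy\Big),\\
I^{\eps}_{\bv}=\id+\eps a+\ell\,X\cdot v+\ell^{5/4}u,\qquad \cL_\bv=\cL_{I^\eps_\bv}\,\cL,
\end{gather*}
where $\eps$ is suppressed in the last notation. Then
\begin{equation}\label{eq:factor}
\tL_{\eps g}(f)=\cL_{\bv}f\qquad\text{with }\bv=\eps\Gamma_gf .
\end{equation}
Moreover $\|\Gamma_g\|\le C/\mu$, and the second component of $\Gamma_g$ has norm at most $\ell^{1/4}$.

Call $(\eps,\bv)$ \emph{admissible} if $|\eps|\le3$ and $\ell|\bv|\le\omega$. The second condition holds both when $|\bv|\le3N^2$ and when $|\bv|\le C/\mu$. For admissible parameters $\|I^\eps_\bv-\id\|_{C^{3/2}}$ is negligible, so Lemma \ref{lem:memory} applies with $\gamma=\frac12$. Put $H_0=\rho$ and
\[
H_j(\eps,\bv_1,\dots,\bv_j)=\cL_{\bv_1}\cdots\cL_{\bv_j}\rho .
\]
The functions $\cL_\bv\rho-\rho$ have zero mean and bounded $C^{1/2}$ norm. So, with $\theta<1$ depending only on $T$,
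\begin{equation}\label{eq:tele}
H_j-H_{j-1}=\cL_{\bv_1}\cdots\cL_{\bv_{j-1}}(\cL_{\bv_j}\rho-\rho),\qquad \|H_j-H_{j-1}\|_1\le C\theta^j .
\end{equation}
Fix an integer $C_1\ge1$ with $\theta^{C_1/4}\le\Lambda^{-3}$ and let $J=C_1N$. By \eqref{eq:scales}, $\mu^{-1}\theta^{J/4}$ is negligible.

\subsection{The uniform estimate}

\begin{lemma}\label{lem:C0}
For admissible parameters,
\begin{equation}\label{eq:crude}
\|\cL_\bv\rho-\rho\|_1\le C(\mu+\ell|\bv|).
\end{equation}
Moreover, there is $c_1>0$, independent of $K$, such that for large $N$ the map
\[
E_J:=\eps\Gamma_gH_J-\Big(\eps^2\sum_i\Phi_i(\xi_i\cdot v_{j_i}),\,0\Big)
\]
satisfies $|E_J|\le e^{-c_1N}$ when $|\eps|\le3$ and $|\bv_1|,\dots,|\bv_J|\le3N^2$.
\end{lemma}

\begin{proof}
The component $u$ enters the estimates only through $\|u\|_{C^2}\le C|\bv|$, so the exponents do not depend on $K$. Define the displaced ripple
\[
\sigma_i^v(x)=-b_i'(x-\ell\,\xi_i\cdot v),\qquad \|\sigma_i^v\|_1\le C\mu,\qquad \|(\sigma_i^v)'\|_1\le C\mu/\ell .
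\]
For $|v|\le3N^2$ it is supported within $CN^2\ell$ of $\Omega_i$, hence within $\sqrt\omega$ of $x_i$.

\medskip\noindent\textbf{Step 1: Writing the ripple.}
Abbreviate $I^t=I^t_\bv$. By $\cL\rho=\rho$, \eqref{eq:A1} and \eqref{eq:A2},
\begin{equation}\label{eq:source}
\cL_\bv\rho-\rho=(\cL_{I^0}\rho-\rho)-\sum_i\int_0^\eps\cL_{I^t}\Big(\big(b_i/\partial_xI^t\big)'\Big)\,dt .
\end{equation}
The first term has $L^1$ norm at most $C\ell|\bv|$, by \eqref{eq:A3}. By \eqref{eq:ab},
\[
\big\|(b_i/\partial_xI^t)'-b_i'\big\|_1\le C\mu\big(\|\partial_xI^t-1\|_\infty+\ell\|\partial_x^2I^t\|_\infty\big)\le C\mu(\ell^\alpha+\ell|\bv|).
\]
This proves \eqref{eq:crude}. From now on all mean fields have norm at most $3N^2$. On the support of $b_i$, the map $I^t$ is $\id+ta+\ell^{5/4}u$ followed by the translation by $\ell\,\xi_i\cdot v$. Hence \eqref{eq:A3} gives
\[
\|\cL_{I^t}b_i'+\sigma_i^v\|_1\le C\mu(\ell^\alpha+N^2\ell^{1/4}).
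\]
Since $\ell/\mu\le\omega^3$, it follows from \eqref{eq:source} that
\begin{equation}\label{eq:step1}
\mu^{-1}\Big\|\cL_\bv\rho-\rho-\eps\sum_i\sigma_i^v\Big\|_1\quad\text{is negligible.}
\end{equation}

\medskip\noindent\textbf{Step 2: Later mean fields hardly move the ripple.}
Write $\sigma=\sigma_i^v$. For $j\le J$,
\[
\cL_{\bv_1}\cdots\cL_{\bv_{j-1}}\sigma-\cL^{j-1}\sigma=\sum_{k=1}^{j-1}\cL_{\bv_1}\cdots\cL_{\bv_{j-k-1}}\big(\cL_{I^\eps_{\bv_{j-k}}}-\id\big)\cL^k\sigma .
\]
Transfer operators do not increase the $L^1$ norm, and $\|(\cL^k\sigma)'\|_1\le C\mu(\lambda^{-k}/\ell+1)$ by \eqref{eq:A4}.

If $k\le k_0$, then by \eqref{eq:escape} both $a$ and $X$ vanish on the support of $\cL^k\sigma$. Only $\id+\ell^{5/4}u_{j-k}$ acts on it, and by \eqref{eq:A3} the $k$th term has norm at most $C\mu N^2\ell^{1/4}$.

If $k>k_0$, use $\|I^\eps_\bv-\id\|_\infty\le CN^2\ell$ and $\|\partial_xI^\eps_\bv-1\|_\infty\le C\ell^\alpha$. By \eqref{eq:A3} the $k$th term has norm at most $C\mu(N^2\lambda^{-k_0}+\ell^\alpha)$. Therefore
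\begin{equation}\label{eq:step2}
\mu^{-1}\big\|\cL_{\bv_1}\cdots\cL_{\bv_{j-1}}\sigma-\cL^{j-1}\sigma\big\|_1\quad\text{is negligible for }j\le J.
\end{equation}

\medskip\noindent\textbf{Step 3: Reading the ripple.}
We claim that, up to a negligible error uniform in $k\ge0$,
\begin{equation}\label{eq:step3}
\int m\,\cL^k\sigma_i^v=\begin{cases}\Phi_i(\xi_i\cdot v),&k=N_i,\\ 0,&k\ne N_i.\end{cases}
\end{equation}
By \eqref{eq:m}, replacing $m$ by $m_0$ costs at most $C\omega$. There are three cases.

\emph{Case $k<N_i$.} By \eqref{eq:dist}, $\cL^k\sigma$ is supported within $CN^2\omega$ of $T^k\Omega_i$. By item 2) of Lemma \ref{lem:orbits}, this set misses the support of $m_0$.

\emph{Case $k=N_i$.} Let $x=z+\ell t$ with $z\in\Omega_i$ and $|t|\le CN^2$. Item 1) of Lemma \ref{lem:orbits} and \eqref{eq:dist} give $(T^{N_i}x-q_i)/(\ell Q_i)=t+O(N^4\omega)$. Since $\mu=\ell^{1+\alpha}\nu$,
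\[
\int(m_0\circ T^{N_i})\,\sigma=-\int\phi_i(t)\,\beta'(t-\xi_i\cdot v)\,dt+O(N^4\omega)=\Phi_i(\xi_i\cdot v)+O(N^4\omega).
\]

\emph{Case $k>N_i$.} By \eqref{eq:dist}, $\cL^{N_i}\sigma$ is supported in an interval of length $CN^2\omega$ about $q_i$, and
\[
|\cL^{N_i}\sigma|\le C\nu\ell^\alpha/Q=C\mu/\omega .
\]
If $k-N_i\le k_0$, the integral vanishes by \eqref{eq:escape}. Otherwise \eqref{eq:A4} and positivity of $\cL$ give $\|\cL^k\sigma\|_\infty\le C(\mu/\omega)(\lambda^{-k_0}+N^2\omega)$. The product of this bound with $\|m_0\|_1\le C\omega/\mu$ is negligible. This proves \eqref{eq:step3}.

\medskip
Now sum \eqref{eq:tele} over $j\le J$ and integrate against $m$, recalling that $\int m\rho=0$ and $\|m\|_\infty\le C/\mu$. By \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, up to negligible errors,
\[
\int mH_J=\eps\sum_{j=1}^J\sum_{i=1}^n\int m\,\cL^{j-1}\sigma_i^{v_j}=\eps\sum_{i=1}^n\Phi_i(\xi_i\cdot v_{j_i}).
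\]
The second component of $\Gamma_gH_J$ has norm at most $\ell^{1/4}$, and the lemma follows.
\end{proof}

\subsection{Bounds on the derivatives}

Rough bounds suffice here, because they will be interpolated against Lemma \ref{lem:C0}. We give $\R\times\cY^j$ the maximum norm.

\begin{lemma}\label{lem:deriv}
Let $R\ge1$ and $K=R+3$. On the set where $|\eps|\le3$ and $|\bv_1|,\dots,|\bv_j|\le3N^2$, the map $H_j$ is $C^R$ with values in $L^1$, and $\|D^kH_j\|\le Cj^k$ for $k\le R$. The constant is independent of $j$ and $N$.
\end{lemma}

\begin{proof}
For $k\le R+1$ equip $W^{k,1}$ with the norm $|f|_k=\sum_{i=0}^k\ell^i\|f^{(i)}\|_1$. Let $S$ be one of $T$, $I^\eps_\bv$ and $I^\eps_\bv\circ T$. By \eqref{eq:ab} and the embedding $W^{K,2}\subset C^{R+2}$, we have $\ell^k\|(1/S')^{(k)}\|_\infty\le C$ for $k\le R+1$. Iterating \eqref{eq:A1} therefore gives
\[
\ell^k\|(\cL_Sf)^{(k)}\|_1\le\|1/S'\|_\infty^k\,\ell^k\|f^{(k)}\|_1+C|f|_{k-1},\qquad 1\le k\le R+1 .
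\]
So each $\cL_S$ is bounded by $C$ in $|\cdot|_k$. The maps $I^\eps_\bv\circ T$ are uniformly expanding. Induction on $k$ thus shows that all products $\cL_{\bv_1}\cdots\cL_{\bv_j}$ are bounded in $|\cdot|_k$ by a constant independent of their length.

The map $I^\eps_\bv$ is affine in $(\eps,\bv)$. A unit variation of $(\eps,\bv)$ changes it by a function $Y$ with $\ell^k\|Y^{(k)}\|_\infty\le C\ell$ for $k\le R+1$. By \eqref{eq:A2}, the $i$th derivative of $\cL_\bv$ in $i$ such directions is
\[
f\mapsto(-\ell)^i\,\partial_x^i\,\cL_{I^\eps_\bv}\Big(\frac{Y_1}\ell\cdots\frac{Y_i}\ell\,\cL f\Big).
\]
It has norm at most $C$ from $|\cdot|_{k+i}$ to $|\cdot|_k$ whenever $k+i\le R+1$.

By the Leibniz rule, $D^kH_j$ is a sum of $j^k$ terms. Each term has at most $k$ differentiated factors, which lose $k$ derivatives in total, and at most $k+1$ blocks of undifferentiated factors. Since $|\rho|_{R+1}\le C$, each term has $L^1$ norm at most $C$. The same bounds, taken one order higher, control the integral remainders in Taylor's formula. They justify the differentiations, and the continuity of the derivatives, in norm up to order $R$.
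\end{proof}

\subsection{Proof of Proposition \ref{prop:delay}}

Choose $R\ge2r$ so large that $e^{-c_1(1-r/R)}\Lambda^{3r/R}<e^{-c_1/2}$, and put $K=R+3$. This is legitimate because $c_1$ does not depend on $K$. By Lemma \ref{lem:deriv} and \eqref{eq:scales},
\[
\|D^RE_J\|\le CJ^R/\mu\le\Lambda^{3N}
\]
for large $N$. Apply Lemma \ref{lem:interp} to $E_J$, using Lemma \ref{lem:C0}, and to $H_j-H_{j-1}$, using \eqref{eq:tele}. On the set where $|\eps|\le2$ and all $|\bv_i|\le2N^2$, we get
\begin{equation}\label{eq:Cr}
\|E_J\|_{C^r}\le Ce^{-c_1N/2},\qquad \|H_j-H_{j-1}\|_{C^r}\le Cj^r\theta^{j/2}\le C\theta^{j/3}.
\end{equation}

Let $\chi:\cY\to\cY$ be smooth, equal to the identity on $\{|\bv|\le N^2\}$, with values in $\{|\bv|\le2N^2\}$, and with derivatives bounded independently of $N$. A radial cut-off in the Hilbert space $\cY$ does this. Define
\[
H(\eps,\uv)=\lim_{j\to\infty}H_j(\eps,\chi(\bv_1),\dots,\chi(\bv_j)),\qquad E=E_J+\eps\Gamma_g\sum_{j>J}(H_j-H_{j-1}),
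\]
where the terms of $E$ are also evaluated at the $\chi(\bv_i)$.

The projection $\cZ\to\cY^j$ has norm at most $\kappa^{-j}$. Passing to $\cZ$ therefore multiplies the $C^r$ norm of a function of $j$ entries by at most $C\kappa^{-rj}$. Choose $\kappa<1$ with
\[
\kappa^{-r}\theta^{1/3}\le\theta^{1/4},\qquad \kappa^{-rC_1}\le e^{c_1/4}.
\]
By \eqref{eq:Cr}, $H$ has finite $C^r$ norm and $\|E\|_{C^r}\le Ce^{-c_1N/4}+C\mu^{-1}\theta^{J/4}$, which is negligible. Formula \eqref{eq:delay} holds on all of $\cZ$ with $\chi(\bv_{j_i})$ in place of $\bv_{j_i}$, and the $\Phi_i$ are bounded. This proves (a).

By the definition of $H$,
\begin{equation}\label{eq:prepend}
H\big(\eps,(\bv,\bv_1,\bv_2,\ldots)\big)=\cL_\bv H(\eps,\uv)\qquad\text{if }|\bv|\le N^2 .
\end{equation}
Since $|\Psi|\le C\le N^2$, part (b) follows from \eqref{eq:factor} and \eqref{eq:prepend}.

For (c), put $\bv^{(t)}=\eps\Gamma_gf_t$. Then $|\bv^{(t)}-\Psi(\eps,\uv^t)|\le C_Ne_t$ with $C_N=C/\mu$, which is the stated bound on $\|\uv^{t+1}-\cS_\eps\uv^t\|$. By \eqref{eq:prepend},
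\begin{equation}\label{eq:diff}
f_{t+1}-H(\eps,\uv^{t+1})=\cL_{\bv^{(t)}}\big(f_t-H(\eps,\uv^t)\big)\qquad\text{if }|\bv^{(t)}|\le N^2 .
\end{equation}
If $e_t\le1/C_N$, then $|\bv^{(t)}|\le C+1$, and \eqref{eq:diff} gives $e_{t+1}\le e_t$. This proves the last assertion of (c).

It remains to show that $e_t\to0$ for arbitrary $f$. All $\bv^{(t)}$ are admissible, since $|\bv^{(t)}|\le C/\mu$. By Lemma \ref{lem:memory},
\[
\|f_t-H_t(\eps,\bv^{(t-1)},\dots,\bv^{(0)})\|_1\to0 .
\]
Let $\bar v=\limsup_t|\bv^{(t)}|<\infty$. Then \eqref{eq:tele} and \eqref{eq:crude} give
\[
\limsup_t\|f_t-\rho\|_1\le CJ(\mu+\ell\bar v)+C\theta^J .
\]
As $\int m\rho=0$, we also have $|\bv^{(t)}|\le1+C\mu^{-1}\|f_t-\rho\|_1$. Hence $\bar v\le CN(1+\omega^3\bar v)$, and so $\bar v\le CN<N^2$ for large $N$. Thus \eqref{eq:diff} holds for all large $t$, and Lemma \ref{lem:memory} yields $e_t\to0$. \qed

\section{Realisation of finite-dimensional dynamics}\label{sec:real}

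\subsection{Choice of profiles and passage to densities}\label{sec:profiles}

Let $R_0\ge2$. Let $\chi_0\in C_c^\infty(\R,[0,1])$ be even, with $|\chi_0'|\le1$, and equal to $1$ on a sufficiently long interval about $0$. We use two kinds of sums $\sum_i\Phi_i(\xi_i\cdot v)$.

\emph{Trigonometric polynomials.} Given $P(v)=\sum_i\mathbf c_i\cos(\xi_i\cdot v+\vartheta_i)$ with $\mathbf c_i\in\R^d$, take
\[
\phi_i(t)=\hat\beta^{-1}\chi_0(t)\sin(t+\vartheta_i)\,\mathbf c_i,\qquad \hat\beta=\int\beta(t)\cos t\,dt>0 .
\]
The resulting sum $\tilde P$ satisfies
\begin{equation}\label{eq:P}
\tilde P(v)=P(v)\ \text{ for }|v|\le R_0,\qquad \sup|\tilde P|\le C_P,
\end{equation}
where $C_P$ does not depend on $R_0$.

\emph{A truncated identity.} Let $\xi_1,\dots,\xi_d$ be the standard basis, and let $\phi_i$ be the compactly supported primitive of $t\chi_0(t)\xi_i$. The convolution of $t\chi_0(t)$ with $\beta$ is odd, equals $t$ for $|t|\le R_0$, and lies in $[0,t]$ for $t\ge1$. The resulting sum $\Theta$ satisfies
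\begin{equation}\label{eq:Theta}
\Theta(v)=v\ \text{ for }|v|\le R_0,\qquad |\Theta(v)|\le|v|\ \text{ for all }v.
\end{equation}

The next lemma turns an attracting graph in $\cZ$ into an attracting copy. In it, $N$, $\eps$ and $g$ are fixed.

\begin{lemma}\label{lem:transfer}
Identify $\cZ$ with $\R^d\times W$ by an affine isomorphism of Banach spaces. Let $w^*:\R^d\to W$ have finite $C^r$ norm, and put $\zeta(z,w)=\|w-w^*(z)\|$. Suppose that for some integers $p,M\ge1$, some $\zeta_*>0$ and some $G:B\to\inte B$,
\begin{align*}
\cS_\eps^p(z,w^*(z))&=\big(G(z),w^*(G(z))\big)&&\text{for }z\in B,\\
\zeta\circ\cS_\eps^{pM}&\le\tfrac12\zeta&&\text{on }\{z\in B,\ \zeta\le\zeta_*\}.
\end{align*}
If $h(z)=H(\eps,(z,w^*(z)))$ is an embedding of $B$, then it is an attracting copy of $G$ in $\tL_{\eps g}^p$.
\end{lemma}

\begin{proof}
The conjugacy follows from Proposition \ref{prop:delay}(b). Apply part (c) with $\uv^0=(z_0,w^*(z_0))$, so that $e_0=\|f-h(z_0)\|_1$. Write $\uv^{pk}=(z_k,w_k)$, $\zeta_k=\zeta(z_k,w_k)$ and $\bar e_k=\sup_{t\ge pk}e_t$. The maps $\cS_\eps$, $H$ and $w^*$ are Lipschitz, so
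\begin{align}
\zeta_{k+1}+\Delta_k&\le C_N(\zeta_k+\bar e_k)&&\text{if }z_k\in B,\label{eq:track1}\\
\zeta_{k+M}&\le\tfrac12\zeta_k+C_N\bar e_k&&\text{if }z_k\in B\text{ and }\zeta_k\le\zeta_*.\label{eq:track2}
\end{align}
For small $e_0$ we have $\bar e_k\le e_0$. Also $\zeta_0=0$, and $G(B)$ is at positive distance from $\partial B$. By induction, $z_k\in B$ and $\zeta_k\le C_N'e_0\le\zeta_*$ for all $k$. Indeed, \eqref{eq:track1} keeps $z_k$ in $B$ and bounds $\zeta_k$ for $k<M$, and \eqref{eq:track2} bounds the later $\zeta_k$. Since $\bar e_k\to0$, \eqref{eq:track2} gives $\zeta_k\to0$. Both assertions about $\Delta_k$ now follow from \eqref{eq:track1}.
\end{proof}

Below, $B_W$ is the closed ball of radius $2$ in $W$. Proposition \ref{prop:delay} is applied with $r+1$ in place of $r$, and $\cU=\cU_N$.

\subsection{Proof of Theorem \ref{thm:flows}}\label{sec:flows}

Multiplying $V$ by a small positive constant only rescales $\tau$ and the required accuracy. We may therefore assume that $\id+V$ maps $B$ into $\inte B$. Extend this map to a smooth periodic map $\R^d\to\inte B$, and approximate it by a trigonometric polynomial $P$ with
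\[
\sup_{\R^d}|P|<1,\qquad \|P-\id-V\|_{C^r(B)}<\delta/2 .
\]
Take $R_0=C_P+2$, $\tau_0=N^{-5}$ and $\eps=1$, and drop $\eps$ from the notation. By \S\ref{sec:profiles} we can choose the data so that \eqref{eq:delay} reads
\begin{equation}\label{eq:flowdelay}
\Psi(\uv)=\Big(\frac12\sum_{j\in\{N-1,N\}}\big[(1-\tau_0)\Theta(v_j)+\tau_0\tilde P(v_j)\big],\,0\Big)+E(\uv).
\end{equation}

\medskip\noindent\textbf{Step 1: An absorbing set.}
Let $f\in\cD$, take $\uv^0=0$ in Proposition \ref{prop:delay}(c), and let $\bar v=\limsup_t|\Gamma_gf_t|$. Since $e_t\to0$ and $|\Psi|\le C$, formula \eqref{eq:flowdelay} applies to $\uv^t$ for large $t$. By \eqref{eq:P} and \eqref{eq:Theta},
\[
\bar v\le(1-\tau_0)\bar v+\tau_0C_P+\sup|E| .
\]
As $E/\tau_0$ is negligible, $\bar v<R_0$. The same inequality then holds with $\sup|P|$ in place of $C_P$, and it gives $\bar v<1$. The weights $\kappa^j$ suppress the early entries, so
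\begin{equation}\label{eq:absorb}
\|\uv^t\|<1\quad\text{for all large }t.
\end{equation}

\medskip\noindent\textbf{Step 2: The linear part.}
Let $\hat V\in C_c^\infty(\R^d,\R^d)$ equal $P-\id$ on $2B$. Define
\begin{gather*}
\Sigma\uv=\Big(\big(\tfrac12(v_{N-1}+v_N),0\big),\bv_1,\bv_2,\ldots\Big),\qquad
\mathcal R(\uv)=\big(\tfrac12(\hat V(v_{N-1})+\hat V(v_N)),0\big)+\frac{E(\uv)}{\tau_0},\\
\hat\cS\uv=\Sigma\uv+\tau_0(\mathcal R(\uv),0,0,\ldots).
\end{gather*}
Then $\hat\cS=\cS$ on $\{\|\uv\|\le2\}$, $\|\Sigma\|\le1$, and $\|\mathcal R\|_{C^{r+1}(\cZ)}\le C$. Put
\[
\pi\uv=\frac{v_1+\dots+v_{N-1}+\frac12v_N}{N-\frac12},\qquad \iota z=\big((z,0),(z,0),\ldots\big),\qquad W=\ker\pi .
\]
These maps have norm one and satisfy $\pi\Sigma=\pi$, $\Sigma\iota=\iota$ and $\pi\iota=\id$. We use the coordinates $\uv=\iota z+w$, with $(z,w)\in\R^d\times W$.

Let $M=N^4$. We claim that
\begin{equation}\label{eq:gap}
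\|\Sigma^M|_W\|\le CN^{-1/2}.
\end{equation}
Take $\uv\in W$ with $\|\uv\|\le1$. The entries created by $\Sigma$ are $(y_t,0)$, $t\ge0$, where $y_t=\frac12(y_{t-N+1}+y_{t-N})$ and $y_{-j}=v_j$. Thus $|y_t|\le1$, and for $t\ge kN$
\[
y_t=2^{-k}\sum_{i=0}^k\binom ki\,y_{t-k(N-1)-i}.
\]
The binomial weights differ from their translate by one by at most $Ck^{-1/2}$ in $\ell^1$. Taking $k=\lfloor N^3/2\rfloor$, the first $N$ entries of $\Sigma^M\uv$ differ from one another by at most $CNk^{-1/2}\le CN^{-1/2}$. Their weighted average $\pi\Sigma^M\uv$ is zero, so each is at most $CN^{-1/2}$. The remaining entries contribute at most $\kappa^N$ to the norm. This proves \eqref{eq:gap}.

\medskip\noindent\textbf{Step 3: The invariant graph.}
We have
\[
\hat\cS^k-\Sigma^k=\tau_0\sum_{j<k}\Sigma^{k-1-j}(\mathcal R\circ\hat\cS^j,0,0,\ldots).
\]
Since $M\tau_0=1/N$, induction on $k$ gives $\|\hat\cS^k-\Sigma^k\|_{C^{r+1}}\le Ck\tau_0$ for $k\le M$. With \eqref{eq:gap}, this shows that $\hat\cS^M$ is $CN^{-1/2}$-close to $(z,w)\mapsto(z,0)$ in $C^{r+1}(\R^d\times B_W)$. Lemma \ref{lem:graph} provides $w^*$ with $\|w^*\|_{C^r}\le CN^{-1/2}$, whose graph $\mathcal G$ satisfies $\hat\cS^M\mathcal G=\mathcal G$, and such that
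\begin{equation}\label{eq:half}
\zeta\circ\hat\cS^M\le\tfrac12\zeta\quad\text{on }\R^d\times B_W .
\end{equation}
The set $\hat\cS\mathcal G$ lies in $\R^d\times B_W$ and is mapped onto itself by $\hat\cS^M$. By \eqref{eq:half} the bounded function $\zeta$ vanishes on it, so $\hat\cS\mathcal G\subset\mathcal G$. The map induced by $\hat\cS$ on $\mathcal G$ is
\[
G(z)=\pi\hat\cS(\iota z+w^*(z))=z+\tau V_g(z),\qquad \tau=\frac{\tau_0}{N-\frac12},
\]
where $V_g(z)$ is the $\R^d$ component of $\mathcal R(\iota z+w^*(z))$. Hence $V_g\to P-\id$ in $C^r(B)$ as $N\to\infty$, uniformly in $g\in\cU_N$. For large $N$ we obtain $\tau<\delta$ and $\|V_g-V\|_{C^r(B)}<\delta$. Also $G(z)=(1-\tau)z+\tau(P(z)+o(1))\in\inte B$ for $z\in B$.

\medskip\noindent\textbf{Step 4: Conclusion.}
Let $h(z)=H(\iota z+w^*(z))$. By \eqref{eq:flowdelay}, the $\R^d$ component of $\Gamma_gh(z)$ is $z+O(N^{-1/2})$ in $C^1(B)$. So $h$ is an embedding. If $z\in B$ and $\zeta(z,w)$ is small enough, the first $M$ iterates of $(z,w)$ stay in $\{\|\uv\|\le2\}$, where $\hat\cS=\cS$. Lemma \ref{lem:transfer} with $p=1$ therefore shows that $h$ is an attracting copy of $G$.

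For arbitrary $f\in\cD$, \eqref{eq:absorb} shows that $\uv^t$ eventually lies in $B\times B_W$ and is a pseudo-orbit of $\hat\cS$ with errors tending to zero. By \eqref{eq:half}, $\zeta(\uv^t)\to0$. Then $\Delta_t\to0$ by \eqref{eq:track1}, the finitely many initial $z_t$ being chosen arbitrarily in $B$. The copy is thus globally attracting. \qed

\subsection{Proof of Theorem \ref{thm:maps}}\label{sec:maps}

We now use the single lag $N$, so that the delay equation runs $N$ almost independent copies of one map. One copy carries the prescribed dynamics while the others rest at a sink. An extra coordinate records the coupling strength.

By the disc theorem and the isotopy extension theorem \cite[Chapter 8]{Hirsch}, we extend $(F_\eps)$ to a smooth family of diffeomorphisms of $\R^d$, indexed by $\eps\in\R$. We may take them equal to the identity outside a compact set, and locally constant in $\eps$ outside $[0,2]$. Then $\bar F(\eps,z)=(\eps,F_\eps(z))$ satisfies the hypothesis of Lemma \ref{lem:graph}. Let $\delta'>0$ be small.

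\medskip\noindent\textbf{Step 1: The delay equation.}
For a large constant $A$, choose $\hat F\in C_c^\infty(\R^{d+1},\R^{d+1})$ that vanishes on the ball of radius $2$ and satisfies
\[
\hat F(z,y)=\Big(\frac AyF_{\sqrt{y/A}}(z),\,A\Big)\qquad\text{for }|z|\le2,\quad \frac A{10}\le y\le5A .
\]
For $\eps\in[\frac13,2]$, $|z|\le2$ and $|y'|\le2$ we have
\begin{equation}\label{eq:Fhat}
\eps^2\hat F(z,A\eps^2+y')=\big(F_\eps(z)+O(1/A),\ A\eps^2\big),
\end{equation}
where the error is measured in $C^{r+1}$ with respect to $(\eps,z,y')$. Fix $A$ so that this error is below $\delta'/3$. Let $P$ be a trigonometric polynomial that approximates $\hat F$ in $C^{r+1}$ on the ball of radius $R_0=6A$, to an accuracy specified below. Apply Proposition \ref{prop:delay} in dimension $d+1$, with the profiles of \eqref{eq:P} and all lags equal to $N$.

\medskip\noindent\textbf{Step 2: The $N$th iterate.}
Let $W\subset\cZ$ be the subspace on which the first $d$ coordinates of $v_N$ vanish. For each $\eps$, parametrise $\cZ$ by $(z,w)\in\R^d\times W$, where $w=(\mathbf w_1,\mathbf w_2,\ldots)$, through
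\[
\bv_N=\big((z,A\eps^2),0\big)+\mathbf w_N,\qquad \bv_j=\mathbf w_j\quad(j\ne N).
\]
Consider the region $[\frac13,2]\times2B\times B_W$. By \eqref{eq:delay}, the first $N$ entries of $\cS_\eps^N\uv$ there are
\begin{equation}\label{eq:block}
\big(\eps^2P(v_j),0\big)+E(\eps,\cS_\eps^{N-j}\uv),\qquad 1\le j\le N .
\end{equation}

For $k\le N$, each entry of $\cS^k_\eps\uv$ is either an old entry, now with no larger weight, or has the form \eqref{eq:block} with an earlier iterate inside $E$. The norm of $\cZ$ is a supremum and $E$ is negligible in $C^{r+1}$. Induction on $k$ therefore bounds the $C^{r+1}$ norms of the maps $(\eps,z,w)\mapsto\cS_\eps^k\uv$, $k\le N$, independently of $k$ and $N$. Consequently the error terms in \eqref{eq:block} are negligible in $C^{r+1}$.

The entries of $\cS_\eps^N\uv$ beyond the $N$th form a linear function of $\uv$ of norm at most $\kappa^N$. For $j<N$ we have $|v_j|\le2$, so $\hat F(v_j)=0$. For $j=N$ we use \eqref{eq:Fhat}. Choose first $P$ close enough to $\hat F$, and then $N$ large. In the coordinates $(\eps,z,w)$, the map $(\eps,\uv)\mapsto(\eps,\cS_\eps^N\uv)$ then has the form
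\[
\big(\bar F(\eps,z),0\big)+\mathcal E(\eps,z,w),\qquad \|\mathcal E\|_{C^{r+1}([\frac13,2]\times2B\times B_W)}\le\delta',
\]
and the $\eps$ component of $\mathcal E$ is zero.

\medskip\noindent\textbf{Step 3: Conclusion.}
Multiply $\mathcal E$ by a fixed smooth function of $(\eps,z)$ that equals $1$ on $[\frac12,1]\times B$ and is supported in the interior of $[\frac13,2]\times2B$. Lemma \ref{lem:graph} applies to the resulting map on $\R^{1+d}\times B_W$. It gives $w^*(\eps,z)$ with $\|w^*\|_{C^r}\le C\delta'$, where $C$ is independent of $\delta'$, $A$, $P$ and $N$.

For $(\eps,z)\in[\frac12,1]\times B$, let $G_{\eps,g}(z)$ be the $z$ coordinate of $\cS_\eps^N(z,w^*(\eps,z))$. This family is $C\delta'$-close to $(F_\eps)$ in $C^r$. For small $\delta'$ it is therefore $\delta$-close and consists of embeddings $B\to\inte B$. Since $\Gamma_g$ depends continuously on $g$, so does $\mathcal E$ in $C^{r+1}$. By Lemma \ref{lem:graph}, so do $w^*$ and $G_{\eps,g}$ in $C^r$.

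Finally, let $h(z)=H(\eps,(z,w^*(\eps,z)))$. The $N$th entry of $\cS_\eps^N\uv$ is $\Psi(\eps,\uv)$. Hence the first $d$ coordinates of $\eps\Gamma_gh(z)$ are exactly $G_{\eps,g}(z)$, and $h$ is an embedding. Lemma \ref{lem:transfer}, with $p=N$ and $M=1$, completes the proof. \qed

\section{Examples}\label{sec:examples}

We prove Corollary \ref{cor:main} by choosing $F_\eps$ and $V$. In each case the theorems are applied with a sufficiently small $\delta$.

\paragraph{A hyperbolic strange attractor.}
There is an orientation-preserving embedding $F$ of the closed disc into its interior that has a Plykin attractor \cite{Plykin}. Hyperbolic attractors persist, up to conjugacy, under $C^1$ perturbations. Theorem \ref{thm:maps} with $F_\eps\equiv F$, and the observation after Definition \ref{def:copy}, give part 1.

\paragraph{The Newhouse phenomenon.}
We use the following theorem of Newhouse and Robinson \cite{Newhouse,Robinson}; see also \cite{PT}. \emph{Suppose that a $C^3$ one-parameter family of surface diffeomorphisms generically unfolds a quadratic homoclinic tangency of a saddle fixed point whose Jacobian has modulus less than one. Then, arbitrarily near the tangency parameter, there are intervals in which a residual set of parameters gives infinitely many hyperbolic sinks.} The sinks arise near the homoclinic orbit, so the theorem applies to embeddings of a disc. Its hypothesis is open among $C^3$ families.

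Let $(F_\eps)$ be such a family of embeddings of the disc into its interior, for instance one that creates a horseshoe, with its tangency at a parameter in $(\frac12,1)$. Apply Theorem \ref{thm:maps} with $r=4$. Let $\mathcal V_k\subset(\frac12,1)\times\cU$ be the set of $(\eps,g)$ for which $G_{\eps,g}$ has at least $k$ hyperbolic sinks. It is open.

For each $g\in\cU$ there is an open interval $\mathcal I\subset(\frac12,1)$ with rational endpoints in which $\{\eps:(\eps,g)\in\bigcap_k\mathcal V_k\}$ is dense. By Baire's theorem, one interval $\mathcal I$ serves for a dense subset of some nonempty open set $\cU'\subset\cU$. Hence every $\mathcal V_k$ is dense in $\mathcal I\times\cU'$. The map $(\eps,g)\mapsto\eps g$ is continuous and open. It sends $\mathcal I\times\cU'$ onto an open set $\mathcal N\subset\{\|g\|_{C^s}<\delta\}$, and each $\mathcal V_k\cap(\mathcal I\times\cU')$ onto an open dense subset of $\mathcal N$.

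For a kernel $g$ in all these subsets, $\tL_g^N$ has infinitely many asymptotically stable periodic orbits. So does $\tL_g$, which is continuous on $\cD$ by \eqref{eq:A3} and the density of $W^{1,1}$ in $L^1$.

Suppose that the chain recurrent set of $G_{\eps,g}$ were hyperbolic for some $(\eps,g)\in\mathcal I\times\cU'$. By the $\Omega$-stability theorem \cite{Shub}, all $C^1$-nearby embeddings would have the same finite number of sinks. This contradicts the density of the $\mathcal V_k$, and part 2 follows.

\paragraph{Fixed points.}
Let $h$ be a globally attracting copy of $G=\id+\tau V_g$, and let $f$ be a fixed point of $\tL_g$. Then $h(z_k)\to f$, so $z_k$ converges to a fixed point of $G$. Thus the fixed points of $\tL_g$ in $\cD$ are exactly the images under $h$ of the zeros of $V_g$.

For part 3, take $d=1$ and an inward-pointing $V$ with $2k+1$ zeros, all simple. They are alternately attracting and repelling, starting and ending with an attracting one. For part 4, take $V(z)=(1-2|z|^2+\mathrm i)z$ on the unit disc of $\mathbb C$. Its only zero is a hyperbolic source. These properties persist for $V_g$, which completes the proof of Corollary \ref{cor:main}. \qed

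\appendix
\section{Standard results on transfer operators}\label{app:A}

Let $S$ be a smooth local diffeomorphism of $\bS$, and let $I=\id+u$ with $\|u'\|_\infty\le\frac12$. For sufficiently regular $f$, and for every interval $U$,
\begin{gather}
(\cL_Sf)'=\cL_S\big((f/S')'\big),\label{eq:A1}\\
D_u^i(\cL_If)[Y_1,\dots,Y_i]=(-1)^i\,\partial_x^i\,\cL_I(Y_1\cdots Y_if),\label{eq:A2}\\
\|\cL_If-f\|_1\le2\|u\|_\infty\|f'\|_1+2\|u'\|_\infty\|f\|_1,\label{eq:A3}\\
\|(\cL^kf)'\|_1\le\lambda^{-k}\|f'\|_1+C\|f\|_1,\qquad \|\cL^k1_U\|_\infty\le C(\lambda^{-k}+|U|).\label{eq:A4}
\end{gather}
Formula \eqref{eq:A1} is the chain rule. Formula \eqref{eq:A2} comes from differentiating $\int(\varphi\circ I)f$ for smooth $\varphi$. For \eqref{eq:A3}, write $\|\cL_If-f\|_1=\|f-(f\circ I)I'\|_1$ and $f\circ I-f=\int_0^1u\cdot f'\circ(\id+tu)\,dt$. The bounds \eqref{eq:A4} are the Lasota--Yorke inequality and its version for bounded variation applied to $1_U$; see \cite{Baladi}.

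\begin{lemma}\label{lem:memory}
Let $\gamma\in(0,1)$. There are $\delta_1,C>0$ and $\theta\in(0,1)$ with the following property. If $T_j=(\id+u_j)\circ T$ with $\|u_j\|_{C^{1+\gamma}}\le\delta_1$, and $\int\varphi=0$, then
\[
\|\cL_{T_k}\cdots\cL_{T_1}\varphi\|_1\le C\theta^k\|\varphi\|_{C^\gamma}.
\]
The left side tends to zero for every $\varphi\in L^1$ of zero mean.
\end{lemma}

\begin{proof}
This is the usual coupling argument; compare \cite{KKM}. Let $\mathcal C_A$ be the set of positive probability densities whose logarithm has $\gamma$-H\"older constant at most $A$. For small $\delta_1$, the $T_j$ are uniformly expanding and the $\log|T_j'|$ are uniformly $\gamma$-H\"older. So $\cL_{T_j}\mathcal C_A\subset\mathcal C_{A-1}$ for a large $A$.

Each $f\in\mathcal C_{A-1}$ is at least $e^{-A}$. It can therefore be written as $(1-\theta)+\theta\tilde f$ with $\tilde f\in\mathcal C_A$, where $\theta<1$ depends only on $A$. By iteration, the images of two elements of $\mathcal C_A$ after $k$ steps are at $L^1$ distance at most $2\theta^k$. Apply this to $1$ and $1+c\varphi/\|\varphi\|_{C^\gamma}$ with a small $c$. The last assertion follows by approximation in $L^1$.
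\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We may assume $s=2+\gamma$ with $\gamma\in(0,1)$. For $u$ small in $C^s$, write $\cL_{[u]}=\cL_{\id+u}\cL$. The standard sequential Lasota--Yorke inequality on $C^{1+\gamma}$ bounds all the functions $\cL_{[u_1]}\cdots\cL_{[u_k]}\rho$ in that space. By \eqref{eq:A2},
\[
\|(\cL_{[u]}-\cL_{[\tilde u]})f\|_{C^\gamma}\le C\|u-\tilde u\|_{C^s}\|f\|_{C^{1+\gamma}}.
\]
Telescoping and Lemma \ref{lem:memory} give
\begin{equation}\label{eq:lip}
\|\cL_{[u_1]}\cdots\cL_{[u_k]}\rho-\cL_{[\tilde u_1]}\cdots\cL_{[\tilde u_k]}\rho\|_1\le C\sum_{j=1}^k\theta^j\|u_j-\tilde u_j\|_{C^s}.
\end{equation}
The map $f\mapsto\int g(\cdot,y)f(y)\,dy$ has norm at most $C\delta$ from $L^1$ to $C^s$. For small $\delta$, \eqref{eq:lip} shows that sending $f$ to the invariant density of $I_{g,f}\circ T$ is a contraction of $\cD$. Its fixed point $h^*$ is fixed by $\tL_g$. For $f_t=\tL_g^t(f)$, Lemma \ref{lem:memory} and \eqref{eq:lip} give
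\[
\limsup_t\|f_t-h^*\|_1\le C\delta\limsup_t\|f_t-h^*\|_1 .
\]
Hence $f_t\to h^*$ when $C\delta<1$.
\end{proof}

\section{Two auxiliary lemmas}

Both lemmas are classical in substance: the first is the Landau--Kolmogorov inequality and the second is the graph transform \cite{HPS}. We give proofs because the constants must not depend on the Banach spaces.

\begin{lemma}\label{lem:interp}
Let $\varphi$ be a $C^R$ map between Banach spaces. Suppose that $\|\varphi\|\le A_0$ and $\|D^R\varphi\|\le A_R$ on the closed unit ball about $x$, where $0<A_0\le A_R$. Then
\[
\|D^k\varphi(x)\|\le C_R\,A_0^{1-k/R}A_R^{k/R},\qquad 0\le k\le R,
\]
with $C_R$ depending only on $R$.
\end{lemma}

\begin{proof}
Let $t_0=(A_0/A_R)^{1/R}$ and let $e$ be a unit vector. The Taylor polynomial of degree $R-1$ of $t\mapsto\varphi(x+tt_0e)$ is bounded by $2A_0$ on $[0,1]$. By Lagrange interpolation its coefficients are bounded by $C_RA_0$. This bounds $t_0^kD^k\varphi(x)[e,\dots,e]$ for $k<R$, and polarisation finishes the proof.
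\end{proof}

\begin{lemma}\label{lem:graph}
Let $F$ be a diffeomorphism of $\R^d$ such that $DF,\dots,D^{r+1}F$ and $DF^{-1}$ are bounded. There are $\delta_2,C>0$ with the following property. Let $W$ be any Banach space, and let $\mathcal F:\R^d\times B_W\to\R^d\times W$ be $\delta'$-close in $C^{r+1}$ to $(z,w)\mapsto(F(z),0)$, where $\delta'\le\delta_2$. Then there is $w^*:\R^d\to W$ with $\|w^*\|_{C^r}\le C\delta'$ whose graph is mapped onto itself by $\mathcal F$, and $\zeta(z,w)=\|w-w^*(z)\|$ satisfies
\[
\zeta\circ\mathcal F\le\tfrac12\zeta\quad\text{on }\R^d\times B_W .
\]
Moreover, $w^*$ depends continuously in $C^r$ on $\mathcal F$.
\end{lemma}

\begin{proof}
Write $\mathcal F=(\mathcal F_1,\mathcal F_2)$, and let $\varphi:\R^d\to W$ satisfy $\|\varphi\|_{C^{r+1}}\le1$. The map $F_\varphi(z)=\mathcal F_1(z,\varphi(z))$ is $C\delta'$-close to $F$ in $C^{r+1}$. For small $\delta_2$ it is a diffeomorphism whose inverse has derivatives of orders $1,\dots,r+1$ bounded by $C$. Hence
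\[
\mathcal T\varphi=\mathcal F_2(\cdot,\varphi(\cdot))\circ F_\varphi^{-1}
\]
satisfies $\|\mathcal T\varphi\|_{C^{r+1}}\le C\delta'\le1$.

The derivative of $\mathcal F$ in $w$ has norm at most $\delta'$. So if $(z',w')=\mathcal F(z,w)$, comparison with $\mathcal F(z,\varphi(z))$ gives
\begin{equation}\label{eq:graph}
\|w'-\mathcal T\varphi(z')\|\le2\delta'\|w-\varphi(z)\|\le\tfrac12\|w-\varphi(z)\| .
\end{equation}
In particular $\mathcal T$ contracts the uniform distance. The sequence $\mathcal T^k0$ converges uniformly and is bounded by $C\delta'$ in $C^{r+1}$. By Lemma \ref{lem:interp} it converges in $C^r$, to a limit $w^*$. Passing to the limit in \eqref{eq:graph} gives $\zeta\circ\mathcal F\le\frac12\zeta$. The graph of $w^*$ is thus mapped into itself, and onto itself because $F_{w^*}$ is a diffeomorphism.

Let $\tilde{\mathcal F}$ be a second such map, with function $\tilde w^*$. Applying the inequality for $\zeta$ on the graph of $\tilde w^*$ gives
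\[
\|\tilde w^*-w^*\|_\infty\le\tfrac12\|\tilde w^*-w^*\|_\infty+2\|\tilde{\mathcal F}-\mathcal F\|_\infty .
\]
Lemma \ref{lem:interp}, applied to the differences of the approximating sequences, upgrades this to continuity in $C^r$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} M. Ahmad and M. Tanzi. Observable Lyapunov exponents for globally coupled maps in the mean-field limit. arXiv:2609.27484, 2026.
\bibitem{BFP} W. Bahsoun, G. Froyland and M. Phalempin. Fixed-point approximation for self-consistent transfer operators with Newton's method. arXiv:2605.08803, 2026.
\bibitem{BK} W. Bahsoun and A. Korepanov. Statistical aspects of mean field coupled intermittent maps. \emph{Ergodic Theory Dynam. Systems}, 2024. arXiv:2303.05311.
\bibitem{BL} W. Bahsoun and C. Liverani. Mean field coupled dynamical systems: bifurcations and phase transitions. \emph{Adv. Math.}, 2025. arXiv:2402.11076.
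\bibitem{BLS} W. Bahsoun, C. Liverani and F. M. S\'elley. Globally coupled Anosov diffeomorphisms: statistical properties. \emph{Comm. Math. Phys.} 400, 2023.
\bibitem{Baladi} V. Baladi. \emph{Positive Transfer Operators and Decay of Correlations}. World Scientific, 2000.
\bibitem{BKST} P. B\'alint, G. Keller, F. M. S\'elley and I. P. T\'oth. Synchronization versus stability of the invariant distribution for a class of globally coupled maps. \emph{Nonlinearity} 31, 2018.
\bibitem{BKZ} J.-B. Bardet, G. Keller and R. Zweim\"uller. Stochastically stable globally coupled maps with bistable thermodynamic limit. \emph{Comm. Math. Phys.} 292, 2009.
\bibitem{CGT} R. Castorrini, S. Galatolo and M. Tanzi. The differential of self-consistent transfer operators and the local convergence to equilibrium of mean field strongly coupled dynamical systems. arXiv:2407.09314, 2024.
\bibitem{EP} S. V. Ershov and A. B. Potapov. On mean field fluctuations in globally coupled maps. \emph{Physica D} 86:523--558, 1995.
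\bibitem{Galatolo} S. Galatolo. Self-consistent transfer operators: invariant measures, convergence to equilibrium, linear response and control of the statistical properties. \emph{Comm. Math. Phys.} 395, 2022.
\bibitem{GC} G. Gallavotti and E. G. D. Cohen. Dynamical ensembles in stationary states. \emph{J. Stat. Phys.} 80, 1995.
\bibitem{Hirsch} M. W. Hirsch. \emph{Differential Topology}. Springer, 1976.
\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub. \emph{Invariant Manifolds}. Lecture Notes in Mathematics 583, Springer, 1977.
\bibitem{Kaneko} K. Kaneko. Globally coupled chaos violates the law of large numbers but not the central-limit theorem. \emph{Phys. Rev. Lett.} 65, 1990.
\bibitem{Keller} G. Keller. An ergodic theoretic approach to mean field coupled maps. In \emph{Fractal Geometry and Stochastics II}, Birkh\"auser, 2000.
\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne. Explicit coupling argument for non-uniformly hyperbolic transformations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 149, 2019.
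\bibitem{Newhouse} S. Newhouse. The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms. \emph{Publ. Math. IH\'ES} 50:101--151, 1979.
\bibitem{PT} J. Palis and F. Takens. \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}. Cambridge University Press, 1993.
\bibitem{Plykin} R. V. Plykin. Sources and sinks of A-diffeomorphisms of surfaces. \emph{Math. USSR-Sb.} 23, 1974.
\bibitem{Polacik} P. Pol\'a\v{c}ik. High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations. \emph{J. Differential Equations} 119, 1995.
\bibitem{Robinson} C. Robinson. Bifurcation to infinitely many sinks. \emph{Comm. Math. Phys.} 90:433--459, 1983.
\bibitem{ST} F. M. S\'elley and M. Tanzi. Linear response for a family of self-consistent transfer operators. \emph{Comm. Math. Phys.} 382, 2021.
\bibitem{SK} T. Shibata and K. Kaneko. Collective chaos. \emph{Phys. Rev. Lett.} 81, 1998.
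\bibitem{Shub} M. Shub. \emph{Global Stability of Dynamical Systems}. Springer, 1987.
\bibitem{Tanzi} M. Tanzi. Mean-field coupled systems and self-consistent transfer operators: a review. \emph{Boll. Unione Mat. Ital.} 16, 2023. arXiv:2211.11245.
\bibitem{Vakulenko} S. A. Vakulenko. Dissipative systems generating any structurally stable chaos. \emph{Adv. Differential Equations} 5, 2000.
\bibitem{Wormell} C. L. Wormell. Non-hyperbolicity at large scales of a high-dimensional chaotic system. \emph{Proc. R. Soc. A} 478, 2022. arXiv:2109.08080.
\bibitem{WG} C. L. Wormell and G. A. Gottwald. Linear response for macroscopic observables in high-dimensional systems. \emph{Chaos} 29, 2019. arXiv:1907.13490.
\end{thebibliography}

\end{document}
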